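\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[comma]{natbib}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scU}{\mathcal{U}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{The Limits of Elicitability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

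\begin{abstract}
A principal pays an analyst as a function of his report and of the outcome of a statistical experiment. Azrieli, Chambers, Healy and Lambert showed that, on standard Borel spaces, the mean outcome distribution can be elicited with strict incentives, and nothing finer can. We remove their hypothesis and, separately, strengthen their conclusion. On arbitrary measurable spaces, information is elicitable under limited liability exactly when countably many menus of bets screen it. When data are observed up to a Borel equivalence relation, the original theorem survives exactly when the relation is smooth. We then ask that nearly optimal reports be nearly true. In every standard Borel experiment, a countable family of bounded means can be elicited in this robust sense if and only if the corresponding functions of the parameter form a universal Glivenko--Cantelli class. The probabilities of all events can be so elicited if and only if the experiment is dominated.
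\end{abstract}

\section{Introduction}

An environmental agency commissions a contamination study from the firm that operates a site. The agency cannot audit the study, but it can take measurements of its own and tie the firm's fee to them. What can it hope to learn? \citet{achl}, henceforth ACHL, give a general answer. The firm's belief about the parameter of a statistical model induces a distribution over the agency's data, the mean outcome distribution. By their Theorem~1, truthful reports of some information can be made strictly optimal if and only if that information is a function of this distribution.

The theorem leaves two questions open. The first concerns its hypothesis, that outcomes lie in a standard Borel space. This fails if the agency may probe any point of the site, and picks the points after reading the report. It also fails if only the long-run behavior of a series of measurements is contractible. ACHL note that their theorem is false for arbitrary outcome spaces, but they do not say what replaces it.

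The second question concerns the conclusion. A firm with a stake in the report will tell any lie that is cheap enough, and strict incentives do not prevent cheap lies from being large. Suppose the firm is sure that a reading will equal 1, the level at which a violation is declared. Under the score of \citet{mw}, announcing $1-1/n$ costs the firm $1/n$, and it moves the reported probability of a violation from one to zero. No rescaling of that score deters all such lies.

Our first objective is to describe elicitable information with no assumption on the parameter and outcome spaces. Under limited liability, information is elicitable if and only if countably many menus of bets suffice to screen it (Theorem~\ref{thm:general}). The agency that probes the site can then elicit the mean outcome distribution, although no fixed sequence of events determines it. The agency that contracts on long-run behavior cannot, whatever the payments. More generally, for data observed up to a Borel equivalence relation, the theorem of ACHL holds precisely when the data can be coded by a real number (Theorem~\ref{thm:coarse}).

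Our second objective is to describe, in the setting of ACHL, the information for which cheap lies can be forced to be small. We call such information robustly elicitable. For every experiment, a countable family of means is robustly elicitable if and only if, as functions of the parameter, they obey a uniform law of large numbers under every belief (Theorem~\ref{thm:gc}). Thus a single noisy observation suffices to elicit robustly the same families that sample averages would estimate from infinitely many exact draws from the analyst's belief. In the example, one mechanism protects all thresholds at once. One mechanism protects all events if and only if the experiment is dominated (Theorem~\ref{thm:dominated}).

After a review of earlier work, Section~\ref{sec:model} sets out the model. Section~\ref{sec:exact} pursues the first objective and Section~\ref{sec:robust} the second. Proofs are collected in the appendices.

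\subsection*{Related Literature}

The framework is that of ACHL, which builds on the theory of proper scoring rules \citep{brier,savage,gr}. Their mechanism averages quadratic scores over a fixed sequence of events. \citet{cl} discuss the difficulty of scoring uncountably many events at once, and \citet{pruss} proves existence and nonexistence results for strictly proper rules on various infinite spaces. We seek conditions that are necessary and sufficient.

\citet{boutilier} uses strong convexity to bound the misreports of a self-interested expert when outcomes are finite. \citet{sz} show that, in infinite dimension, the divergence of a kernel score does not control total variation uniformly. Our impossibility results cover every mechanism, and they hold at a fixed true belief. \citet{dg} prove a related impossibility for estimation in total variation. Theorem~\ref{thm:gc} relies on the description of universal Glivenko--Cantelli classes due to \citet{bft} and \citet{vh}.

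Several techniques come from the renorming theory of Banach spaces. Our screening condition adapts to partitions the ``property $(*)$ with slices'' by which \citet{ost} characterize strictly convex norms. A convex function is not yet a mechanism, since it must be supported at every belief by an actual payment; Lemma~\ref{lem:limit} supplies this step. Lemma~\ref{lem:local} is modeled on the slice criterion of \citet{mot} for locally uniformly convex norms. The selection of finitely many members of a disjoint family, in the proof of Theorem~\ref{thm:gc}, follows an idea of \citet{haydon}. Our impossibility proofs combine an exhaustion argument that goes back to \citet{day} with the fusion of Silver cubes familiar in set theory.

\section{Model}
\label{sec:model}

The parameter space $\Theta$ and the outcome space $Y$ are measurable spaces. An \emph{experiment} $(Y,\pi)$ is given by a Markov kernel $\pi$ from $\Theta$ to $Y$. The analyst holds a belief $p\in\Delta(\Theta)$, whose \emph{mean outcome distribution} is
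\[
\lambda_p(A)=\int_\Theta \pi(A|\theta)\,p(\mathrm d\theta).
\]
For a function $w$ of the outcome, $\E_p[w]$ denotes $\int w\de\lambda_p$.

A \emph{mechanism} is a map $\phi:\Delta(\Theta)\times Y\to\R$ such that each $\phi(q,\cdot)$ is measurable and integrable under every $\lambda_p$. The value of a truthful report, and the cost of reporting $q$ when the belief is $p$, are
\[
V(p)=\E_p[\phi(p,\cdot)],\qquad \ell(p,q)=V(p)-\E_p[\phi(q,\cdot)].
\]
The mechanism is \emph{incentive compatible} if $\ell\ge0$. It has \emph{limited liability} if each $\phi(q,\cdot)$ is bounded below, by a constant that may depend on $q$. Limited liability is automatic when every outcome distribution is induced by some belief.

An \emph{information partition} $\scP$ is a partition of $\Delta(\Theta)$, and beliefs in different cells are \emph{distinguishable}. The partition by the value of $\lambda_p$ is written $\scP^\star$. The first definition below is that of ACHL.

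\begin{definition}
An incentive-compatible mechanism \emph{elicits} $\scP$ if $\ell(p,q)>0$ whenever $p$ and $q$ are distinguishable.
\end{definition}

\begin{definition}
Let $d$ be a pseudometric on $\Delta(\Theta)$. An incentive-compatible mechanism \emph{robustly elicits} $d$ if, for every belief $p$ and all reports $q_1,q_2,\dots$,
\[
\ell(p,q_k)\to0\quad\Longrightarrow\quad d(p,q_k)\to0.
\]
\end{definition}

We call $\scP$ elicitable, or $d$ robustly elicitable, when such a mechanism exists. Robust elicitation of $d$ implies elicitation of the partition into beliefs at distance zero. To interpret it, let the analyst derive a private benefit in $[0,1]$ from his report, and multiply the payments by $k$. Any report $q$ that he likes as much as the truth has $\ell(p,q)\le 1/k$. Robustness says that the resulting error vanishes as $k$ grows, whatever the private benefit.

\section{Elicitable Information}
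\label{sec:exact}

A \emph{bet} is a bounded measurable function on $Y$, and a \emph{menu} is any set of bets. Belief $p$ \emph{accepts} bet $w$ if $\E_p[w]>0$. A menu \emph{screens} two beliefs if at least one of them accepts a bet from the menu, and no bet from the menu is accepted by both.

\begin{theorem}
\label{thm:general}
For any experiment on any measurable spaces, and any information partition $\scP$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\scP$ is elicitable with limited liability.
\item There are countably many menus such that any two distinguishable beliefs are screened by one of them.
\item $\scP$ is elicitable with payoffs in $[0,1]$.
\end{enumerate}
\end{theorem}

The theorem of ACHL corresponds to menus with one bet each. Beliefs with the same mean outcome distribution are never screened. If a countable algebra $\scA$ generates the events of $Y$, all other pairs are screened by the menus $\{\one_A-r\}$, with $A\in\scA$ and $r$ rational.

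The proof is in Appendix~\ref{app:exact}. Roughly, the analyst picks a bet from each menu and forecasts its mean under a quadratic score. A menu need not contain a best bet, but one can always be added without making the menu more attractive to any belief. The next example shows what is gained by letting the analyst choose.

\begin{example}[Spot checks]
The parameter $\theta$ is a closed subset of the site $Z=[0,1]^2$, the contaminated area. The outcome is its indicator function, and $Y=\{0,1\}^Z$ has the product $\sigma$-algebra. So each payment depends on countably many probes. No sequence of events determines $\lambda_p$, because it involves only countably many points, and cannot tell a clean site from one contaminated at a single other point.

\emph{We claim that $\scP^\star$ is nevertheless elicitable.} For $z\in Z^k$, let $c_p(z)$ be the probability under $p$ that $z_1,\dots,z_k\in\theta$. These numbers determine $\lambda_p$, and $c_p$ is upper semicontinuous by Fatou's lemma. If $\lambda_p\ne\lambda_q$ then, say, $c_p(z)>r>c_q(z)$ for some $z$ and some rational $r$. Hence $c_q<r$ on a neighborhood $O$ of $z$ taken from a countable base. The menu of bets $y_{z'_1}\cdots y_{z'_k}-r$, $z'\in O$, screens $p$ and $q$, and there are countably many such menus.
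\end{example}

On standard Borel spaces limited liability costs the principal nothing. In general it cannot be omitted from Theorem~\ref{thm:general}.

\begin{proposition}
\label{prop:liability}
For some experiment, there is an elicitable information partition that is not elicitable with limited liability.
\end{proposition}

\subsection{Data Observed up to Equivalence}

Let $\sim$ be a Borel equivalence relation on a standard Borel space $X$, and suppose that only the class of a point of $X$ is contractible. The outcome space is $Y=X/{\sim}$, and a set of classes is an event when its union is Borel. The relation is \emph{smooth} if there is a Borel map $f:X\to\R$ such that $x\sim x'$ exactly when $f(x)=f(x')$.

\begin{theorem}
\label{thm:coarse}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\scP^\star$ is elicitable with every experiment whose outcome space is $X/{\sim}$.
\item $\scP^\star$ is elicitable when $\Theta=X$ and the outcome is the class of $\theta$.
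\item The relation $\sim$ is smooth.
\end{enumerate}
\end{theorem}

Here liability is unrestricted, and the parameter space in (ii) is standard Borel.

\begin{example}[Long-run data]
Let $\Theta=X=\{0,1\}^\N$, and call two sequences equivalent if they differ at finitely many dates. The contractible events are the tail events. The relation is not smooth: by Kolmogorov's zero--one law, a map $f$ as above would be almost surely constant under fair coin tosses, whereas every class is null. So $\scP^\star$ is not elicitable. Since the probability of each tail event is elicitable, there is no finest elicitable partition.
\end{example}

\section{Robustly Elicitable Information}
\label{sec:robust}

From now on $\Theta$ and $Y$ are standard Borel, as in ACHL. Suppose the principal cares about the means of a countable family $\scW$ of measurable functions from $Y$ to $[0,1]$. She measures the error in a report by
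\[
d_\scW(p,q)=\sup_{w\in\scW}\bigl|\E_p[w]-\E_q[w]\bigr|.
\]
Each $w$ is an unbiased estimator of $g_w(\theta)=\int_Y w(y)\,\pi(\mathrm dy|\theta)$. A family of functions on $\Theta$ is a \emph{universal Glivenko--Cantelli class} if, for every $p\in\Delta(\Theta)$ and independent draws $\theta_1,\theta_2,\dots$ from $p$,
\[
\sup_g\Bigl|\frac1n\sum_{i=1}^n g(\theta_i)-\int g\de p\Bigr|\to0\quad\text{almost surely.}
\]

\begin{theorem}
\label{thm:gc}
For every experiment and every countable family $\scW$, the following are equivalent.
\begin{enumerate}[(i)]
\item $d_\scW$ is robustly elicitable.
\item $d_\scW$ is robustly elicitable with payoffs in $[0,1]$.
\item $\{g_w:w\in\scW\}$ is a universal Glivenko--Cantelli class.
\end{enumerate}
\end{theorem}

The elicitability of $\scP^\star$ follows from the special case $\scW=\{2^{-i}\one_{A_i}\}$, where $A_1,A_2,\dots$ is a generating algebra. Theorem~\ref{thm:gc} says exactly when such discounting can be dispensed with. Its proof is in Appendix~\ref{app:robust}.

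\begin{example}[Thresholds and convex regions]
Let $Y=\R^k$. The half-spaces with rational coefficients form a Vapnik--Chervonenkis class, hence a universal Glivenko--Cantelli class on $Y$. This property passes to the functions $g_w$, because the brackets that characterize it (Appendix~\ref{app:robust}) can be integrated against $\pi$. So with any experiment, the distribution functions of all linear indices of the outcome are robustly elicitable in the uniform distance.

For convex polygons with rational vertices, the answer depends on the experiment. If $\Theta=\R^2$ and $y=\theta$, condition (iii) fails: any finite sample from the uniform distribution on a circle lies in such a polygon of arbitrarily small probability. If Gaussian noise is added to $\theta$, the next theorem shows that the conditions hold.
\end{example}

\subsection{All Events at Once}

Let $\dtv(p,q)=\sup_A|\lambda_p(A)-\lambda_q(A)|$. The experiment is \emph{dominated} if all the distributions $\pi(\cdot|\theta)$ have densities with respect to one $\sigma$-finite measure.

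\begin{theorem}
\label{thm:dominated}
If the experiment is dominated, $\dtv$ is robustly elicitable with payoffs in $[0,1]$. If it is not, then for every incentive-compatible mechanism there are a belief $p$, reports $q_1,q_2,\dots$ and an event $A$ such that
\[
\ell(p,q_n)\to0,\qquad \lambda_p(A)>0,\qquad \lambda_{q_n}(A)=0\ \text{ for all } n.
\]
\end{theorem}

There is thus no middle ground. Either one mechanism protects all events uniformly, or every mechanism lets some analyst declare a possible event impossible at negligible cost. In the first case we obtain a robust form of the theorem of ACHL, in which functions of the mean outcome distribution give way to continuous functions.

\begin{corollary}
\label{cor:continuous}
With a dominated experiment, a pseudometric $d$ is robustly elicitable with payoffs in $[0,1]$ if and only if $\dtv(p,q_k)\to0$ implies $d(p,q_k)\to0$.
\end{corollary}

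Sufficiency is immediate from Theorem~\ref{thm:dominated}. For necessity, payoffs in $[0,1]$ give $\ell(p,q)\le\ell(p,q)+\ell(q,p)\le2\dtv(p,q)$.

\begin{example}[Counts and capped readings]
With one Poisson observation, ACHL show that the entire belief about the rate $\theta$ is elicitable. By Corollary~\ref{cor:continuous}, the distribution of the count is robustly elicitable with bounded payoffs, but the probability that $\theta\le1$ is not. Suppose instead that $y=\min(z,\theta)$, where $z$ is exponential and $\theta>0$ is the unknown level at which an instrument saturates. Each $\pi(\cdot|\theta)$ has an atom at $\theta$, so the second part of Theorem~\ref{thm:dominated} applies.
\end{example}

\subsection{Discussion}

Three limitations should be noted. First, for general outcome spaces we do not characterize what unlimited liability adds to Theorem~\ref{thm:general}. Second, robustness is required at each belief, with no rate that is uniform over beliefs. Third, like ACHL, we do not require payments to be measurable in the report. This makes the impossibility results stronger, but the mechanisms we construct use the axiom of choice and need not have that property.

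\appendix

\section{Proofs of Section~\ref{sec:exact}}
\label{app:exact}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{lemma}
\label{lem:limit}
Let $v_1,v_2,\dots$ be bets with values in $[a,b]$, and let $p$ be a belief such that $\E_p[v_j]$ converges. There is a bet $v$ with values in $[a,b]$ such that $\E_p[v]=\lim_j\E_p[v_j]$ and $\E_q[v]\le\limsup_j\E_q[v_j]$ for every belief $q$.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $L^2(\lambda_p)$. By Mazur's lemma, and passing to a further subsequence, there are finite convex combinations $\bar v_k$ of $\{v_j:j\ge k\}$ that converge $\lambda_p$-almost everywhere. Set $v(y)=\liminf_k\bar v_k(y)$ for every $y$. Dominated convergence gives the equality, and Fatou's lemma gives the inequality.
\end{proof}

\begin{lemma}
\label{lem:mechanism}
Let each of $\scU_1,\scU_2,\dots$ be a nonempty, uniformly bounded menu, and let $h_n(p)=\sup_{u\in\scU_n}\E_p[u]$. There is an incentive-compatible mechanism with payoffs in $[0,1]$ such that $\ell(p,q_k)\to0$ implies, for every $n$,
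\[
h_n(q_k)\to h_n(p)\quad\text{and}\quad h_n\bigl(\tfrac12(p+q_k)\bigr)\to h_n(p).
\]
\end{lemma}

\begin{proof}
After an increasing affine transformation of each menu, all bets take values in $[1/2,1]$. Lemma~\ref{lem:limit}, applied to a maximizing sequence, gives for each $n$ and $q$ a bet $u_{n,q}$ with values in $[1/2,1]$ such that $\E_q[u_{n,q}]=h_n(q)$ and $\E_p[u_{n,q}]\le h_n(p)$ for all $p$. Let
\[
\phi(q,y)=\sum_{n\ge1}2^{-n}\bigl(2h_n(q)u_{n,q}(y)-h_n(q)^2\bigr).
\]
The payoffs lie in $[0,1]$, and
\[
\ell(p,q)=\sum_{n\ge1}2^{-n}\Bigl[\bigl(h_n(p)-h_n(q)\bigr)^2+2h_n(q)\bigl(h_n(p)-\E_p[u_{n,q}]\bigr)\Bigr].
\]
All terms are nonnegative and $h_n\ge1/2$. So if $\ell(p,q_k)\to0$, both $h_n(q_k)$ and $\E_p[u_{n,q_k}]$ tend to $h_n(p)$. Finally,
\[
\E_p[u_{n,q_k}]+h_n(q_k)\le 2h_n\bigl(\tfrac12(p+q_k)\bigr)\le h_n(p)+h_n(q_k).\qedhere
\]
\end{proof}

We turn to the theorem. Clearly (iii) implies (i).

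\smallskip\noindent\emph{(i) implies (ii).} For rational $r$, consider the menu of all bets $\min(\phi(q,\cdot),k)-r$, with $q\in\Delta(\Theta)$ and $k\in\N$. By monotone convergence and incentive compatibility, a belief $p$ accepts a bet from this menu exactly when $V(p)>r$.

Let $p,q$ be distinguishable. If $V(p)\ne V(q)$, any $r$ strictly between the two values gives a menu that screens them. If $V(p)=V(q)$, let $m=(p+q)/2$. This belief is distinguishable from $p$ or from $q$, so
\[
V(m)=V(p)-\tfrac12\bigl(\ell(p,m)+\ell(q,m)\bigr)<V(p).
\]
Take $V(m)<r<V(p)$. Then $p$ accepts a bet from the menu. A bet accepted by both $p$ and $q$ would be accepted by $m$, which accepts none.

\smallskip\noindent\emph{(ii) implies (iii).} Multiply each bet by a positive constant so that it is bounded by 1, and add the zero bet to each menu. This does not affect screening. Take the mechanism of Lemma~\ref{lem:mechanism} and suppose $\ell(p,q)=0$. For each $n$, the function $h_n$ takes the same value $c\ge0$ at $p$, $q$ and $(p+q)/2$. If $c=0$, neither belief accepts a bet from the $n$th menu. If $c>0$, the menu contains a bet $w$ with $\E_p[w]+\E_q[w]>c$. Each term is at most $c$, so both are positive. Thus no menu screens $p$ and $q$, and they are indistinguishable.\qed

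\subsection{Proof of Proposition~\ref{prop:liability}}

Let $I$ be uncountable, and let $\Theta$ consist of the $\theta\in\{1,2,\dots,\infty\}^I$ with at most one infinite coordinate. Let $Y=\{0,1,\dots\}^I$. Both spaces carry the $\sigma$-algebra generated by the coordinates. Given $\theta$, the $y_a$ are independent, with $y_a=\theta_a$ with probability $1/\theta_a$ and $y_a=0$ otherwise. Let $\scP$ record the numbers $t_a(p)=p(\theta_a=\infty)$, whose sum is at most 1. Since $\E_p[y_a]=1-t_a(p)$, the mechanism
\[
\phi(q,y)=\sum_a t_a(q)\bigl(2-2y_a-t_a(q)\bigr),
\]
set to zero on the null event where the series diverges, has $\ell(p,q)=\sum_a(t_a(p)-t_a(q))^2$. It elicits $\scP$.

By Theorem~\ref{thm:general}, it remains to rule out incentive-compatible mechanisms $\phi$ with payoffs in $[0,1]$. Identify $\theta$ with the point mass at $\theta$. Replacing an infinite coordinate by $k$ changes $V(\theta)$ by at most $1/k$. Start from $\Theta_1=\Theta$ and $J_0=\emptyset$. At stage $n$, choose $\theta^n\in\Theta_n$ with no infinite coordinate and $V(\theta^n)>\sup_{\Theta_n}V-1/n$. The function $\phi(\theta^n,\cdot)$ depends only on a countable set of coordinates $J_n\supseteq J_{n-1}$. Let $\Theta_{n+1}$ be the set of parameters that agree with $\theta^n$ on $J_n$.

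On $\Theta_{n+1}$ we have $V(\theta^n)\le V<V(\theta^n)+1/n$, so $V$ is constant on $\bigcap_n\Theta_n$. Take $\theta$ in this intersection with no infinite coordinate, and a coordinate $a\notin\bigcup_nJ_n$ on which $\phi(\theta,\cdot)$ does not depend. Changing $\theta_a$ to $\infty$ gives a parameter $\theta'$, distinguishable from $\theta$, with $\ell(\theta',\theta)=0$.\qed

\subsection{Proof of Theorem~\ref{thm:coarse}}
\label{app:cubes}

We first describe a construction that is also used in Appendix~\ref{app:robust}. A \emph{cube} is a subset $Q$ of $\{0,1\}^\N$ obtained by fixing the values of some coordinates and leaving the others, infinitely many, free. Let $\mu_Q$ be the distribution on $Q$ under which the free coordinates are independent fair coins. If $F$ is a finite set of free coordinates of $Q$, let $\scC(Q,F)$ be the set of cubes contained in $Q$ in which the coordinates of $F$ are still free.

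\begin{lemma}
\label{lem:cube}
If a Borel set $B\subseteq Q$ has $\mu_Q(B)>0$ and is invariant under flips of the coordinates in $F$, then $B$ contains a member of $\scC(Q,F)$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ flip coordinate $i$. Take a compact $C_0\subseteq B$ of positive measure, and add its flips to make it invariant under $\sigma_i$ for $i\in F$. For any Borel $C\subseteq Q$, approximation by cylinders shows that $\mu_Q(C\mathbin{\triangle}\sigma_iC)\to0$ as $i\to\infty$ along the free coordinates. So there are free coordinates $i_1<i_2<\cdots$ such that each $C_j=C_{j-1}\cap\sigma_{i_j}C_{j-1}$ has positive measure. As flips commute, the nonempty compact set $\bigcap_jC_j$ is invariant under $\sigma_i$ for all $i\in F\cup\{i_1,i_2,\dots\}$. Being closed, it contains a cube with these free coordinates.
\end{proof}

Fix an incentive-compatible mechanism, a cube $Q_1$ and a measurable map $t:Q_1\to\Theta$. For a cube $R\subseteq Q_1$, let $p_R$ be the image of $\mu_R$ under $t$, and let
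\[
v_R(x)=\int_Y\phi(p_R,y)\,\pi(\mathrm dy|t(x)).
\]
This function is measurable. It is bounded, since otherwise $\phi(p_R,\cdot)$ would not be integrable under some countably supported belief. Start with $F_1=\emptyset$. At stage $n$, let $s_n\le\infty$ be the supremum of $V(p_R)$ over $R\in\scC(Q_n,F_n)$, and proceed as follows.
\begin{enumerate}[(a)]
\item Choose $R_n\in\scC(Q_n,F_n)$ such that $q_n=p_{R_n}$ has $V(q_n)>\min(s_n-1/n,\,n)$.
\item Let $\bar v_n$ be the average of $v_{R_n}$ over all flips of coordinates in $F_n$. Its mean under $\mu_{R_n}$ is $V(q_n)$. By Lemma~\ref{lem:cube}, choose $Q_n'\in\scC(R_n,F_n)$ on which $\bar v_n\ge V(q_n)$.
\item Choose any $Q_{n+1}\in\scC(Q'_n,F_n)$. Add to $F_n$ one more free coordinate of $Q_{n+1}$ to form $F_{n+1}$.
\end{enumerate}
The set $Q=\bigcap_nQ_n$ is a cube in which all coordinates of $\bigcup_nF_n$ are free.

\begin{lemma}
\label{lem:fusion}
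Whatever the choices in (c), for all large $n$ and all $S\in\scC(Q,F_n)$,
\[
V(q_n)\le\E_{p_S}[\phi(q_n,\cdot)]\le V(p_S)<V(q_n)+1/n.
\]
In particular, $\ell(p_Q,q_n)\to0$.
\end{lemma}

\begin{proof}
Since $F_n$ is free in $S\subseteq Q'_n$, we have $\int v_{R_n}\de\mu_S=\int\bar v_n\de\mu_S\ge V(q_n)$. This is the first inequality, and the second is incentive compatibility. Both hold for every $n$. Taking $S=Q$ shows that, when $n>V(p_Q)$, the minimum in (a) is $s_n-1/n$. Then $V(p_S)\le s_n<V(q_n)+1/n$, because $S\in\scC(Q_n,F_n)$.
\end{proof}

We turn to the theorem. Clearly (i) implies (ii).

\smallskip\noindent\emph{(iii) implies (i).} Let $f$ witness smoothness. If $A$ is a Borel union of classes, $f(A)$ and $f(X\setminus A)$ are disjoint analytic sets. By Lusin's separation theorem, $A=f^{-1}(B)$ for a Borel set $B$. So the events of $Y$ are countably generated, and Theorem~\ref{thm:general} applies.

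\smallskip\noindent\emph{(ii) implies (iii).} Suppose $\sim$ is not smooth. By the theorem of \citet{hkl}, there is a Borel map $t:\{0,1\}^\N\to X$ such that $t(x)\sim t(x')$ exactly when $x$ and $x'$ differ in finitely many coordinates. Given an incentive-compatible mechanism, run the construction with this map and $Q_1=\{0,1\}^\N$.

Let $S\subseteq Q$ be a cube. Freeing the coordinates of $F_n$ in $S$ yields a member of $\scC(Q,F_n)$. It does not change the mean outcome distribution, so it does not change $V$. By Lemma~\ref{lem:fusion}, $|V(p_S)-V(p_Q)|<1/n$ for all large $n$. Hence $V(p_S)=V(p_Q)$.

By Lemma~\ref{lem:cube}, we can choose $S$ so that $v_Q\ge V(p_Q)$ on $S$. Then $\ell(p_S,p_Q)=0$. Shrinking $S$, we may assume that it fixes infinitely many free coordinates of $Q$. The set $B$ of sequences that differ from a member of $S$ in finitely many coordinates has $\mu_S(B)=1$ and $\mu_Q(B)=0$. The saturations of $t(B)$ and $t(B^c)$ under $\sim$ are disjoint and analytic. Disjoint invariant analytic sets are separated by an invariant Borel set \citep[14.14]{kechris}. So $\lambda_{p_S}\ne\lambda_{p_Q}$, and the mechanism does not elicit $\scP^\star$.\qed

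\section{Proofs of Section~\ref{sec:robust}}
\label{app:robust}

Throughout, $\scA$ is a countable algebra that generates the events of $Y$. Any countable family of Borel functions on $\Theta$ is continuous for some Polish topology with the same Borel sets \citep[13.11]{kechris}.

\subsection{Proof of Theorem~\ref{thm:gc}}

A sequence of functions $g_1,g_2,\dots$ is \emph{$\sigma$-independent} if there are $\alpha<\beta$ such that, for every $x\in\{0,1\}^\N$, some $\theta$ satisfies
\begin{equation}
\label{eq:independent}
g_j(\theta)<\alpha\ \text{ whenever }x_j=0,\qquad g_j(\theta)>\beta\ \text{ whenever }x_j=1.
\end{equation}
An \emph{$\epsilon$-bracket} for $p$ is a set $\{g:g^-\le g\le g^+\}$, where $g^-,g^+$ are measurable and $\int(g^+-g^-)\de p\le\epsilon$. We use two published results on a countable, uniformly bounded family of Borel functions on a standard Borel space.
\begin{enumerate}[(F1)]
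\item The following are equivalent: the family is a universal Glivenko--Cantelli class; it contains no $\sigma$-independent sequence; for all $p$ and $\epsilon>0$ it is covered by finitely many $\epsilon$-brackets \citep[Theorem 1.3]{vh}.
\item If it contains no $\sigma$-independent sequence, every function in its pointwise closure is the pointwise limit of a sequence from the family \citep[Theorems 2F and 3F]{bft}.
\end{enumerate}
Clearly (ii) implies (i).

\subsubsection*{(i) implies (iii)}

Suppose (iii) fails. By (F1), some sequence $g_j=g_{w_j}$ is $\sigma$-independent. The pairs $(x,\theta)$ that satisfy \eqref{eq:independent} form a Borel set. By the Jankov--von Neumann theorem \citep[18.1]{kechris}, a solution $\theta=t(x)$ can be selected in a universally measurable way. The map $t$ is Borel on a Borel set of full measure for fair coin tosses, and this set contains a cube $Q_1$ by Lemma~\ref{lem:cube}.

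Given an incentive-compatible mechanism, run the construction of Appendix~\ref{app:cubes}. In step (c), take a free coordinate $j\notin F_n$ of $Q'_n$. Fix it to 0 if $\E_{q_n}[w_j]\ge(\alpha+\beta)/2$, and to 1 otherwise. Then $\E_{p_Q}[w_j]$ is below $\alpha$ in the first case and above $\beta$ in the second. So $d_\scW(p_Q,q_n)\ge(\beta-\alpha)/2$ for all $n$, while $\ell(p_Q,q_n)\to0$ by Lemma~\ref{lem:fusion}.

\subsubsection*{(iii) implies (ii)}

The first lemma reduces the problem to a local one. It is enough to sort beliefs into countably many classes within which finitely many bets locate each belief approximately.

\begin{lemma}
\label{lem:local}
Suppose that for each $\epsilon>0$ there is a countable partition of $\Delta(\Theta)$ with the following property. For every $p$ there are bets $b_1,\dots,b_L$ and $\eta>0$ such that $d_\scW(p,q)\le\epsilon$ whenever $q$ is in the class of $p$ and $|\E_q[b_l]-\E_p[b_l]|<\eta$ for all $l$. Then $d_\scW$ is robustly elicitable with payoffs in $[0,1]$.
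\end{lemma}

\begin{proof}
Fix $\epsilon$ and take each $\eta$ rational. For each $p$, choose $\scA$-simple functions $c_1,\dots,c_L$ with rational values such that $\sum_l\E_p|b_l-c_l|<\epsilon\eta$. Refine the partition, keeping it countable, so that the beliefs of a class share $L$, $\eta$, the functions $c_l$ and an integer bound on their bets, and so that each mean of $c_l$ varies by less than $\epsilon\eta$ over the class. Let
\[
u_p=3\epsilon+\eta^{-1}\sum_l|b_l-c_l|.
\]
Then $\E_p[u_p]<4\epsilon$. Since $d_\scW\le1$, every $q$ in the class of $p$ satisfies
\begin{equation}
\label{eq:bound}
d_\scW(p,q)\le\epsilon+\eta^{-1}\max_l\bigl|\E_q[b_l]-\E_p[b_l]\bigr|\le\E_q[u_p].
\end{equation}
To each class $C$ attach the two uniformly bounded menus
\[
\{-u_r:r\in C\}\quad\text{and}\quad\{0\}\cup\{\pm(w-\E_r[w])-u_r:r\in C,\ w\in\scW\}.
\]
Their upper expectations are
\[
h(q)=-\inf_{r\in C}\E_q[u_r]\quad\text{and}\quad h'(q)=\sup_{r\in C}\bigl(d_\scW(r,q)-\E_q[u_r]\bigr)^+.
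\]
Apply Lemma~\ref{lem:mechanism} to all these menus, for $\epsilon=1,1/2,1/3,\dots$

Suppose $\ell(p,q_k)\to0$. Fix $\epsilon$ and let $C$ be the class of $p$. By \eqref{eq:bound}, $h'(p)=0$, so $h'(q_k)\to0$. Also $h((p+q_k)/2)\to h(p)>-4\epsilon$. So for each large $k$, some $r\in C$ has $\E_p[u_r]+\E_{q_k}[u_r]<8\epsilon$, and
\[
d_\scW(p,q_k)\le d_\scW(r,p)+d_\scW(r,q_k)<8\epsilon+h'(q_k).
\]
As $\epsilon$ is arbitrarily small, $d_\scW(p,q_k)\to0$.
\end{proof}

Assume (iii). The family $K_0=\{g_w-g_{w'}:w,w'\in\scW\}$ is also a universal Glivenko--Cantelli class. Let $K$ be its closure in $[-1,1]^\Theta$, a compact space for the topology of pointwise convergence. Give $\Theta$ a complete separable metric, with the same Borel sets, for which all members of $K_0$ are continuous. Fix a countable base of nonempty open sets.

\begin{lemma}
\label{lem:cover}
There are closed sets $D_1,D_2,\ldots\subseteq K$ and, for each $n$, a family of open sets $U_{n,i}\subseteq K$ and finite sets $T_{n,i}\subseteq\Theta$, indexed by $i$ in an arbitrary set, such that:
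\begin{enumerate}[(1)]
\item for each $n$, the sets $D_n\cap U_{n,i}$ are pairwise disjoint;
\item no member of $D_n\cap U_{n,i}$ is identically zero on $T_{n,i}$;
\item every $g\in K$ with $\sup g>0$ belongs to some $D_n\cap U_{n,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: frames.} Consider a triple $(O,\alpha,\beta)$, with $O$ a basic open set and $\alpha<\beta$ rational. A \emph{frame} is a nonempty finite list $(O_1,\dots,O_m)$ of basic open subsets of $O$. The frame $(O_1^0,O_1^1,\dots,O_m^0,O_m^1)$ \emph{splits} it if each $O_i^e$ has diameter at most $1/m$ and closure contained in $O_i$, and some member of $K_0$ is below $\alpha$ on every $O_i^0$ and above $\beta$ on every $O_i^1$. There is no infinite sequence of successive splittings. Indeed, by completeness the functions involved would be $\sigma$-independent, contrary to (F1).

A frame is \emph{adapted} to $g\in K$ if each of its members meets $\{g>\beta\}$. If $O$ meets $\{g>\beta\}$, then $(O)$ is adapted, so some adapted frame is split by no adapted frame. Choose one, and call it the \emph{code} of $g$ at $(O,\alpha,\beta)$. If $O$ misses $\{g>\beta\}$, the code is blank.

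Let $(O_1,\dots,O_m)$ be the code of $g$, let $\theta_i,\theta_i'\in O_i\cap\{g>\beta\}$ for each $i$, and let $h\in K$. Then
\begin{equation}
\label{eq:frame}
h(\theta_i)>\beta\text{ for all }i\quad\Longrightarrow\quad h(\theta'_i)\ge\alpha\text{ for some }i.
\end{equation}
Otherwise some member of $K_0$ would be above $\beta$ at every $\theta_i$ and below $\alpha$ at every $\theta'_i$. By its continuity, small neighborhoods of these points would form an adapted frame that splits the code.

\smallskip\emph{Step 2: proximity.} Enumerate the triples. Write $g\approx_jh$ if, at each of the first $j$ triples $(O,\alpha,\beta)$, the functions $g$ and $h$ have the same code and, unless it is blank, both exceed $\beta$ at a common point of $O$. This relation is reflexive and symmetric. We claim that for all $g$ and $j$ there is $k$ such that
\begin{equation}
\label{eq:triangle}
g\approx_kg'\text{ and }g'\approx_kg''\quad\Longrightarrow\quad g\approx_jg''.
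\end{equation}
If $k\ge j$, the first $j$ codes agree. Consider one of the first $j$ triples $(O,\alpha,\beta)$ at which the code of $g$ is not blank. Take rationals $\beta<\alpha'<\beta'<\sup_Og$, and let $(O_1,\dots,O_m)$ be the code of $g$ at $(O,\alpha',\beta')$. Let $k$ be large enough to cover this triple and all the triples $(O_i,\alpha',\beta')$. Then $g'$ has the same code at $(O,\alpha',\beta')$. Each $O_i$ contains a point $\theta_i$ where $g$ and $g'$ exceed $\beta'$, and a point $\theta'_i$ where $g'$ and $g''$ do. Apply \eqref{eq:frame} to the code of $g'$, with $h=g$. For some $i$ we get $g(\theta_i')\ge\alpha'$, so $g$ and $g''$ both exceed $\beta$ at $\theta'_i\in O$. This proves \eqref{eq:triangle}.

\smallskip\emph{Step 3: good sets.} Call $G\subseteq K$ \emph{good} if it has two properties. First, for each $h\in G$ there is $j$ such that $G$ contains all $h'\approx_jh$. Second, there are a finite set $T_G\subseteq\Theta$ and $\alpha_G>0$ such that $\max_{T_G}h\ge\alpha_G$ for all $h\in G$.

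Every $g$ with $\sup g>0$ lies in a good set. To see this, take a triple with $0<\alpha<\beta<\sup_Og$, let $(O_1,\dots,O_m)$ be the code of $g$, and form $T$ by picking a point $\theta_i'$ in each $O_i\cap\{g>\beta\}$. Let $G$ be the set of $h$ for which there is $j$ such that $\max_Th'\ge\alpha$ for all $h'\approx_jh$. Taking $j$ to cover the triples $(O_i,\alpha,\beta)$, we see from \eqref{eq:frame} that $g\in G$. By \eqref{eq:triangle} and reflexivity, $G$ is good.

\smallskip\emph{Step 4: conclusion.} Well-order the good sets. For $g$ with $\sup g>0$, let $G(g)$ be the first one that contains $g$, and choose $j(g)$ such that $G(g)$ contains all $h\approx_{j(g)}g$. Partition these functions into countably many sets $A_1,A_2,\dots$ according to $j(g)$ and the first $j(g)$ codes.

The map $G(\cdot)$ is locally constant on each $A_n$. Indeed, let $g\in A_n$. For each of the first $j(g)$ triples at which the code is not blank, pick a point of $O$ where $g>\beta$. If $h\in A_n$ satisfies the same finitely many strict inequalities, then $h\approx_{j(g)}g$. As $j(h)=j(g)$, we get both $h\in G(g)$ and $g\in G(h)$, so $G(h)=G(g)$.

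Let $D_n$ be the closure of $A_n$. For each good $G$, let $T_{n,G}=T_G$, and let $U_{n,G}$ be an open set whose intersection with $A_n$ is $\{g\in A_n:G(g)=G\}$. Property (3) is clear. For $G\ne G'$, the open set $U_{n,G}\cap U_{n,G'}$ misses $A_n$, hence misses $D_n$, which gives (1). Finally, $D_n\cap U_{n,G}$ lies in the closure of $G$, where $\max_{T_G}h\ge\alpha_G$. This gives (2).
\end{proof}

We now verify the hypothesis of Lemma~\ref{lem:local}. By (F2) the members of $K$ are Borel, so we can set $f_p(g)=\int g\de p$. The function $f_p$ is continuous on $K$. Indeed, by (F1), finitely many brackets of any given size cover $K_0$. They are closed, so they cover $K$, and every function close enough to $g$ shares a bracket with $g$.

Fix $\epsilon>0$. For each belief $p$, let $M_p$ be the compact set $\{g\in K:f_p(g)\ge\epsilon\}$. Let $U_n=\bigcup_iU_{n,i}$. Fix a list of all pairs $(N,n)$, with $N\subset\N$ finite and $n\in\N$, in which every pair appears infinitely often.

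We attach to $p$ an increasing sequence of finite sets, starting from $T_0=\emptyset$. At step $k$, let $(N,n)$ be the $k$th pair and consider the compact set
\[
H=\{g\in D_n: g=0\text{ on }T_{k-1}\}\setminus\bigcup_{m\in N}U_m.
\]
The step is \emph{active} if $H\cap M_p\subseteq U_n$. If it is not active, let $T_k=T_{k-1}$. If it is, let $I$ be the set of $i$ such that $U_{n,i}$ meets $H\cap M_p$. This set is finite by compactness and (1), and we let $T_k=T_{k-1}\cup\bigcup_{i\in I}T_{n,i}$.

\smallskip\emph{We claim that, for some $k$, no member of $M_p$ is identically zero on $T_k$.} If not, the set $M'$ of members of $M_p$ that are zero on every $T_k$ is nonempty and compact. For $m=1,2,\dots$ in turn, remove $U_m$ from what is left of $M'$, unless nothing would remain. By compactness some $g$ survives. As $f_p(g)>0$, property (3) gives $g\in D_n\cap U_{n,i}$ for some $n$ and $i$. So $U_n$ was not removed. Letting $N$ be the set of indices removed before $n$, this means $M'\setminus\bigcup_{m\in N}U_m\subseteq U_n$. By compactness again, every late enough step with the pair $(N,n)$ is active. At such a step $g\in H\cap M_p$, so $i\in I$. Hence $g$ is zero on $T_{n,i}$, contrary to (2). This proves the claim.

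\smallskip
Stop at the first such $k$, and write $T(p)=T_k$. By compactness of $M_p$ and because $K=-K$, there is a rational $\delta>0$ such that, for $g\in K$,
\begin{equation}
\label{eq:control}
|g|<\delta\text{ on }T(p)\quad\Longrightarrow\quad|f_p(g)|<\epsilon.
\end{equation}
At each active step, choose a rational $r<\epsilon$ such that $f_p<r$ on the compact set $H\setminus\bigcup_{i\in I}U_{n,i}$. By (1),
\begin{equation}
\label{eq:indices}
I=\{i: f_p(g)>r\text{ for some }g\in H\cap U_{n,i}\}.
\end{equation}
Put two beliefs in the same class if they have the same $\delta$, the same stopping time, the same active steps, and the same $|I|$ and $r$ at each active step. There are countably many classes.

It remains to choose the bets for $p$. For each active step and each $i\in I$, pick $g\in H\cap M_p\cap U_{n,i}$. By (F2), $g$ is the pointwise limit of a sequence $g_{w_j}-g_{w'_j}$, so $\E_q[w_j-w'_j]\to f_q(g)$ for every $q$. Lemma~\ref{lem:limit} gives a bet $b$ with
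\[
\E_p[b]=f_p(g)\ge\epsilon\quad\text{and}\quad\E_q[b]\le f_q(g)\ \text{ for all }q.
\]
To these finitely many bets add a finite set $\scW_0\subseteq\scW$ such that every $w\in\scW$ has some $w_0\in\scW_0$ with $|g_w-g_{w_0}|<\delta$ on $T(p)$. Let $\eta>0$ be smaller than $\epsilon$ and than each of the numbers $\epsilon-r$.

Let $q$ be in the class of $p$, and suppose the means of all these bets under $p$ and $q$ differ by less than $\eta$. We show by induction that $p$ and $q$ have the same sets $T_k$. If they share $T_{k-1}$, they share $H$. At an active step, each chosen $g$ has $f_q(g)\ge\E_q[b]>r$. By \eqref{eq:indices} for $q$, the index set of $q$ contains that of $p$. The two sets have the same finite size, so they are equal. Thus $T(q)=T(p)$. Applying \eqref{eq:control} to both beliefs and to the functions $g_w-g_{w_0}$,
\[
d_\scW(p,q)\le2\epsilon+\max_{w_0\in\scW_0}\bigl|\E_p[w_0]-\E_q[w_0]\bigr|\le3\epsilon.
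\]
Since $\epsilon$ is arbitrary, Lemma~\ref{lem:local} yields (ii).\qed

\subsection{Proof of Theorem~\ref{thm:dominated}}

We have $\dtv=d_\scW$ for $\scW=\{\one_A:A\in\scA\}$. If $\nu$ dominates the experiment, every $\lambda_p$ has a density in the separable space $L^1(\nu)$. So $\Delta(\Theta)$ splits into countably many classes of diameter at most $\epsilon$, and Lemma~\ref{lem:local} applies.

Suppose the experiment is not dominated, and identify parameters with point masses. Then $\Theta$ is not separable for $\dtv$, since $\sum_n2^{-n}\pi(\cdot|\theta_n)$ would dominate if $(\theta_n)$ were dense. So there are $c>0$ and an uncountable set $Z\subseteq\Theta$ whose points are pairwise more than $2c$ apart for $\dtv$.

Give $\Theta$ a complete separable metric, with the same Borel sets, for which $\pi(A|\cdot)$ is continuous for every $A\in\scA$. The set $\{(\theta,\theta'):\dtv(\theta,\theta')>2c\}$ is then open. After deleting countably many points, $Z$ has no isolated point. So every open set that meets $Z$ contains the closures of two arbitrarily small open sets that meet $Z$, with any point of the first more than $2c$ away, for $\dtv$, from any point of the second. Iterating gives a continuous map $t:\{0,1\}^\N\to\Theta$ with $\dtv(t(x),t(x'))>2c$ for $x\ne x'$.

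Given a finite measure $\nu$ on $Y$, call $x$ \emph{exceptional} if the part of $\pi(\cdot|t(x))$ that is singular to $\nu$ has mass at most $c$. The absolutely continuous parts at two exceptional points are more than $c$ apart in the separable space $L^1(\nu)$. So there are countably many exceptional points. For any other $x$, approximating a $\nu$-null event by members of $\scA$ gives $A\in\scA$ with $\pi(A|t(x))>c$ and $\nu(A)$ as small as we wish.

Given an incentive-compatible mechanism, run the construction of Appendix~\ref{app:cubes} with this map $t$ and $Q_1=\{0,1\}^\N$. In step (c), let $\nu_n=\lambda_{q_1}+\dots+\lambda_{q_n}$. Pick $x\in Q'_n$ such that none of the $2^{|F_n|}$ points that agree with $x$ outside $F_n$ is exceptional for $\nu_n$. Taking a finite union, we find $A_n\in\scA$ with $\nu_n(A_n)<2^{-n}$ and $\pi(A_n|t(\cdot))>c$ at all these points. By continuity, fixing finitely many coordinates outside $F_n$ to their values in $x$ gives a cube $Q_{n+1}\in\scC(Q'_n,F_n)$ on which $\pi(A_n|t(\cdot))>c$.

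Let $p=p_Q$ and $A=\limsup_nA_n$. By Lemma~\ref{lem:fusion}, $\ell(p,q_n)\to0$. Since $\lambda_p(A_n)>c$ for all $n$, we have $\lambda_p(A)\ge c$. Since $\lambda_{q_m}(A_n)<2^{-n}$ for $n\ge m$, the Borel--Cantelli lemma gives $\lambda_{q_m}(A)=0$ for every $m$.\qed

\end{document}
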